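\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Four-coloring graphs on surfaces. A logarithmic bound in Albertson's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an $n$-vertex graph drawn in a fixed surface can be made $4$-colorable by deleting $O(\log n)$ vertices.
Albertson asked in 1981 whether a constant number suffices; the previous bound was $O(\sqrt{n})$.
\end{abstract}

\section{Introduction}

This paper studies how much of the Four Color Theorem~\cite{AH,RSST} survives on surfaces other than the sphere.
Our surfaces are compact, connected and without boundary, and the sphere with $a$ handles and $b$ crosscaps has \emph{Euler genus} $2a+b$.
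Thomassen~\cite{Tho} proved that a graph drawn in a fixed surface is $5$-colorable if all its non-contractible cycles are long.
By a construction of Fisk~\cite{Fisk}, five cannot be replaced by four. Hence, to get by with four colors, we have to give up some vertices.
Let $d(G)$ denote the least number of vertices whose deletion makes the graph $G$ $4$-colorable.

In 1981, Albertson~\cite{Alb} asked whether $d(G)$ is bounded by a function of the genus of $G$. This is known as
Albertson's four-color problem~\cite[Problem~3.3]{JT}. The corresponding statements for $5$-list-coloring and for Gr\"otzsch's theorem
were proved by Kawarabayashi and Thomassen~\cite{KT}, and Choi and Esperet~\cite{CE} showed that four colors suffice
if one color class may induce a graph of bounded maximum degree. For $d(G)$ itself, the best general bound that we are aware of is obtained
by making the graph planar, an approach going back to Albertson and Hutchinson~\cite{AlbHut}.

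\begin{theorem}[Djidjev and Venkatesan~\cite{DV}]\label{thm-planarize}
Every $n$-vertex graph drawn in a surface of Euler genus $g$ can be made planar by deleting $O(\sqrt{gn})$ vertices.
\end{theorem}

Toroidal grids show that the square root is necessary in Theorem~\ref{thm-planarize}. To do better, one has to $4$-color graphs that are far from planar.
Our main result is an exponential improvement in the dependence on $n$.

\begin{theorem}\label{thm-main}
There is an absolute constant $c$ such that every $n$-vertex graph $G$ drawn in a surface of Euler genus $g\ge 1$ satisfies
$$d(G)\le cg\ln(2+n/g).$$
\end{theorem}

In particular, $G$ has an independent set of size $n/4-O(g\log(2+n/g))$. Disjoint copies of $K_5$ show that the factor $g$ is needed.
Let us stress that Theorem~\ref{thm-main} does not answer Albertson's question in full; it falls short by the logarithmic factor.
We can remove this factor for $4$-degenerate graphs. The \emph{$5$-core} of a graph is what remains after
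repeatedly deleting vertices of degree at most four.

\begin{theorem}\label{thm-core}
If $G$ is drawn in a surface of Euler genus $g$ and $H$ is its $5$-core, then $d(G)\le d(H)+3g$.
In particular, $d(G)\le 3g$ when $G$ is $4$-degenerate.
\end{theorem}

Our argument resembles the way Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT} use free sets of faces to $3$-color triangle-free graphs.
In their setting, an obstruction to coloring can only account for faces of total weight linear in the genus, and so a heavier set of suitably
independent faces forces a coloring to exist. This rests on a bound on the face lengths of $4$-critical graphs, and we know of no such bound for four colors.
We obtain a substitute from Kempe chains. In any one coloring, all but $6g$ faces see the chains as they would in the plane.
Averaging over all colorings, we deduce that out of any number of disjoint D-reducible configurations, all but $O(g)$ can be colored.

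To find the configurations, we follow an idea presented in~\cite{DKT} and attributed there to Postle~\cite{Pos}:
separators give pieces of bounded size with small boundary, and each such piece is reducible.
The reducibility comes from the recent computer-assisted strengthening of the Four Color Theorem by Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen and Thorup~\cite{IKMMTT},
which we use as a black box. The idea of switching Kempe chains at random to serve many configurations at once also comes from their work on planar graphs.
Altogether, we can shrink the graph by a constant factor at the price of $O(g)$ deleted vertices.

Section~\ref{sec-defs} collects the definitions and the results that we quote. In Section~\ref{sec-free}, we introduce free faces and prove Theorem~\ref{thm-core}.
Section~\ref{sec-short} deals with disks bounded by short cycles, and in Section~\ref{sec-many} we find linearly many reducible patches.
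Theorem~\ref{thm-main} is proved in Section~\ref{sec-log}.

\section{Definitions and previous results}\label{sec-defs}

Graphs, and in particular triangulations, are simple unless we say otherwise. A \emph{coloring} is a proper coloring by the four elements of $\mathbf{Z}_2^2$.
Throughout, $t$ denotes one of the three non-zero elements of this group.
A \emph{$t$-chain} of a coloring $\varphi$ is a component of the spanning subgraph formed by the edges $uv$ with $\varphi(u)+\varphi(v)=t$.
These are the usual Kempe chains; the colors on each of them lie in one coset of $\{0,t\}$.
To \emph{switch} a set of vertices is to add $t$ to their colors. Switching a union of $t$-chains gives a coloring with the same $t$-chains.

A \emph{configuration} is a graph $F$ drawn in a closed disk whose boundary is a cycle $R$ of $F$, called the \emph{ring}.
The vertices and edges not in $R$ are \emph{inner}. Let $\Ext(F)$ be the set of colorings of $R$ that extend to $F$.
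A \emph{$t$-partition} for a coloring $\psi$ of $R$ is a partition of $V(R)$ such that
\begin{itemize}
\item each class is a union of $t$-chains of $\psi$, and its colors lie in one coset of $\{0,t\}$, and
\item no two classes \emph{interleave}, that is, $R$ has no vertices $v_1,v_2,v_3,v_4$ in this cyclic order with $v_1,v_3$ in one class and $v_2,v_4$ in another.
\end{itemize}
A set $\mathcal{S}$ of colorings of $R$ is \emph{consistent} if it is closed under permutations of the colors, and for every $\psi\in\mathcal{S}$ and every $t$
there is a $t$-partition for $\psi$ such that switching any union of its classes gives a member of $\mathcal{S}$.
Since disjoint paths in a disk cannot cross, $\Ext(F)$ is always consistent.
We say that $F$ is \emph{D-reducible} if $\Ext(F)$ meets every non-empty consistent set.

Let us remark that consistency is often expressed by non-crossing matchings on the ring edges whose ends do not differ by $t$, as in~\cite{RSST}.
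A $t$-partition yields such a matching: fix a coset, and in each class colored from this coset, match the edge that follows a chain with the edge
that precedes the next chain of the same class. No matched pair separates two vertices of one class.
Hence our consistent sets are consistent in the sense of~\cite{RSST}, and the free completion of a configuration that is D-reducible in that sense is D-reducible in ours.

Let $G$ be drawn in a surface $\Sigma$. An open disk $\Delta\subseteq\Sigma$ is a \emph{patch} with configuration $F$ if there is a continuous map $\theta$
from the disk of $F$ to $\Sigma$ that takes its interior homeomorphically onto $\Delta$, takes the ring to a closed walk in $G$, and satisfies $F=\theta^{-1}(G)$.
We apply to a patch the terms defined for its configuration. Note that disjoint patches may have intersecting boundaries.

A cycle is \emph{short} if its length is at most five. A disk bounded by a short cycle is \emph{obstructing} if its interior contains at least one vertex,
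and at least two vertices when the cycle has length five. A short cycle in the sphere is \emph{obstructing} if both disks that it bounds are obstructing.
We need only the following weak form of the main result of~\cite{IKMMTT}, where the cycles are moreover non-crossing and the configurations non-touching.

\begin{theorem}[Inoue et al.~\cite{IKMMTT}]\label{thm-linear}
There exist $\varepsilon>0$ and integers $n_0$ and $r_0$ as follows. Every triangulation of the sphere with $n\ge n_0$ vertices has either
\begin{itemize}
\item at least $\varepsilon n$ obstructing cycles, or
\item at least $\varepsilon n$ pairwise disjoint D-reducible patches, each with an inner vertex and with at most $r_0$ vertices.
\end{itemize}
\end{theorem}

Lipton and Tarjan~\cite{LT} proved that deleting $O(n/\sqrt{s})$ vertices from an $n$-vertex planar graph suffices to leave components with at most $s$ vertices.
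Together with Theorem~\ref{thm-planarize}, this gives the following.

\begin{lemma}\label{lemma-divide}
For every $\delta>0$ there is an integer $s$ as follows. If a cubic graph with $N\ge sg$ vertices is drawn in a surface of Euler genus $g$, then
one can delete at most $\delta N$ edges so that every remaining component has at most $s$ vertices.
\end{lemma}

\section{Free faces}\label{sec-free}

In this section, parallel edges are allowed. Let $\varphi$ be a coloring of a graph $G$ drawn in a surface $\Sigma$ of Euler genus $g$.
A \emph{$t$-cross} is a pair of arcs in $\Sigma$ such that the arcs meet $G$ only in their ends, they intersect in exactly one point and cross there,
both ends of one arc are vertices of a $t$-chain, and both ends of the other are vertices of a different $t$-chain. The two ends of an arc may coincide.
Two crosses are \emph{disjoint} if they meet only in vertices of $G$.

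\begin{lemma}\label{lemma-cross}
For each $t$, a family of pairwise disjoint $t$-crosses has at most $2g$ members. It has at most $g$ members if the two chains of each cross are colored from different cosets of $\{0,t\}$.
\end{lemma}
\begin{proof}
Label each $t$-chain as left or right, and suppose that $m$ of the crosses have one chain of each kind.
For the $i$-th of these crosses, complete its arcs by paths in their chains to closed curves $\alpha_i$ and $\beta_i$, where $\alpha_i$ uses the left chain.
Then $\alpha_i$ crosses $\beta_i$ exactly once and is disjoint from $\beta_j$ for $j\neq i$.
By considering intersection numbers modulo $2$, we see that $\alpha_1,\ldots,\alpha_m$ are linearly independent in $H_1(\Sigma;\mathbf{Z}_2)$.
This space has dimension $g$, and thus $m\le g$.

If the labels are chosen independently at random, then each cross has one chain of each kind with probability $1/2$. This gives the first claim.
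For the second one, label the chains according to their cosets.
\end{proof}

This already suffices to handle vertices of small degree.

\begin{proof}[Proof of Theorem~\ref{thm-core}]
Start with a $4$-colorable graph obtained from $H$ by deleting $d(H)$ vertices. Consider the vertices of $G-V(H)$ in the order opposite to that of their deletion.
Add each of them, with its at most four edges to the current graph, if the result is $4$-colorable, and reject it otherwise.
Let $G'$ be the final graph and let $\varphi$ be its coloring.

Consider a rejected vertex $v$. When it was rejected, it had exactly four neighbors $v_1,\ldots,v_4$ in the current graph, listed in their cyclic order around $v$,
and these have distinct colors in every coloring of $G'$. Let $t=\varphi(v_1)+\varphi(v_3)=\varphi(v_2)+\varphi(v_4)$.
The vertices $v_1$ and $v_3$ lie in the same $t$-chain, as otherwise a switch would give them the same color. The same holds for $v_2$ and $v_4$.
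Thus the paths $v_1vv_3$ and $v_2vv_4$ form a $t$-cross for $G'$, with chains colored from different cosets.
Distinct rejected vertices give disjoint crosses, and by Lemma~\ref{lemma-cross}, at most $3g$ vertices were rejected.
\end{proof}

We say that a face of $G$ is \emph{free} in $\varphi$ if it contains no $t$-cross for any $t$. By Lemma~\ref{lemma-cross}, all but at most $6g$ faces are free.
The exceptional faces depend on the coloring. The key point is that a face into which a D-reducible configuration cannot be inserted
is exceptional in a constant fraction of all colorings.

\begin{lemma}\label{lemma-one}
For every integer $r$ there is a constant $\kappa_r$ as follows. Let $G$ be drawn in a surface of Euler genus $g$, and let $\Delta_1,\ldots,\Delta_m$ be
pairwise disjoint D-reducible patches with at most $r$ vertices each. Let $G_0$ be the part of $G$ drawn outside of these patches.
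If $G_0$ is $4$-colorable and $m>\kappa_r g$, then for some $i$, the graph $G_0$ together with the contents of $\Delta_i$ is $4$-colorable.
\end{lemma}
\begin{proof}
Let $M=1+3\cdot 2^r$, $J=4^r$ and $\kappa_r=6M^J$. Suppose that there is no such $i$.
Let $\varphi$ be a coloring of $G_0$ chosen uniformly at random, and let $q_i$ be the probability that the face $\Delta_i$ of $G_0$ is not free in $\varphi$.
We have $\sum_i q_i\le 6g$. Hence, to obtain a contradiction, it suffices to show that $q_i\ge M^{-J}$ for each $i$.

Fix $i$, let $F$ be the configuration of $\Delta_i$, let $R$ be its ring, and let $\varphi_R$ be the coloring of $R$ induced by $\varphi$.
Let $\mathcal{A}_0=\Ext(F)$. For $j\ge 0$, let $\mathcal{B}_{j,t}$ be the set of colorings $\psi$ of $R$ such that for every $t$-partition for $\psi$,
switching some union of its classes gives a member of $\mathcal{A}_j$, and let
$$\mathcal{A}_{j+1}=\mathcal{A}_j\cup\bigcup_t \mathcal{B}_{j,t}.$$
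Every permutation of $\mathbf{Z}_2^2$ is affine, and so the sets $\mathcal{A}_j$ are closed under permutations of the colors.
Since $R$ has at most $J$ colorings, we have $\mathcal{A}_{J+1}=\mathcal{A}_J$, which means that the complement of $\mathcal{A}_J$ is consistent.
This complement is disjoint from $\Ext(F)$, and as $F$ is D-reducible, it is empty.
Let $p_j$ be the probability that $\varphi_R\in\mathcal{A}_j$. Then $p_J=1$, and $p_0=0$ by our assumption.

Fix $j$ and $t$, and let $\varphi'$ be obtained from $\varphi$ by switching each $t$-chain independently with probability $1/2$.
Since switching does not change the $t$-chains, $\varphi'$ is again uniformly distributed.
If $\Delta_i$ is free in $\varphi$, then the $t$-chains of $\varphi$ induce a $t$-partition for $\varphi_R$, since two interleaving classes would give a $t$-cross in $\Delta_i$.
If moreover $\varphi_R\in\mathcal{B}_{j,t}$, then a suitable choice for the at most $r$ chains meeting the boundary of $\Delta_i$ ensures that $\varphi'_R\in\mathcal{A}_j$. Therefore,
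$$p_j\ge 2^{-r}\Pr[\text{$\Delta_i$ is free in $\varphi$ and $\varphi_R\in\mathcal{B}_{j,t}$}].$$
Summing over the three values of $t$, we get $p_{j+1}\le p_j+3\cdot 2^rp_j+q_i=Mp_j+q_i$.
It follows that $1=p_J\le (1+M+\cdots+M^{J-1})q_i\le M^Jq_i$, as required.
\end{proof}

We are going to apply this result repeatedly, and so we have to allow for vertices deleted earlier. Such a vertex may lie on the boundaries of many patches, but this costs nothing.

\begin{corollary}\label{cor-fill}
Let $G$ be drawn in a surface of Euler genus $g$, and let $G_0$ be the part of $G$ drawn outside of a family of pairwise disjoint D-reducible patches with at most $r$ vertices each.
If $X\subseteq V(G_0)$ and $G_0-X$ is $4$-colorable, then $d(G-X)\le r\kappa_r g$.
\end{corollary}
\begin{proof}
For each patch, and for each vertex $u$ of its ring that is mapped to a vertex of $X$, move $u$ slightly into the patch.
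Thus $u$ becomes a new vertex, incident with its inner edges and with new copies of its two ring edges. Then delete $X$.
The resulting graph $G^*$ contains $G-X$, and it has pairwise disjoint patches with the same configurations as before.
The part of $G^*$ outside of these patches consists of $G_0-X$ and of new vertices of degree two, and so it is $4$-colorable.

Add to this part the contents of as many patches as possible, subject to keeping it $4$-colorable. By Lemma~\ref{lemma-one} applied to the remaining patches,
there are at most $\kappa_r g$ of them. Deleting their vertices makes $G^*$ $4$-colorable.
\end{proof}

\section{Short cycles}\label{sec-short}

A configuration is \emph{wheel-like} if its ring is an induced $5$-cycle, it has at least two inner vertices, and the colorings of the ring that extend to it are exactly those using three colors.
A configuration is \emph{reducible} if it is wheel-like, or if it is D-reducible and has an inner vertex.
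The following lemma restates the classical analysis of Birkhoff~\cite{Bir}; we include the proof since we need this exact form.

\begin{lemma}\label{lemma-birkhoff}
Let $F$ be a configuration whose ring $R$ is an induced short cycle. Either $F$ is D-reducible, or $|R|=5$ and $\Ext(F)$ consists exactly of the colorings using three colors.
Consequently, every obstructing disk contains a reducible patch.
\end{lemma}
\begin{proof}
Call a set of colorings of $R$ \emph{basic} if it consists of all colorings satisfying one of the following conditions:
two given non-adjacent vertices have the same color; a given vertex differs in color from all the others; at most three colors are used.
Each condition can be enforced outside of the disk of $F$, respectively by identifying two vertices, by adding edges, or by adding a vertex.
The resulting graph is planar, and it has no loops since $R$ is induced. By the Four Color Theorem, $\Ext(F)$ meets every basic set.

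Let $\mathcal{S}$ be a non-empty consistent set. We write the colors as $1,\ldots,4$ and consider colorings up to permutations.
If $\psi\in\mathcal{S}$ has exactly four $t$-chains, then of any two consecutive chains, at least one is a class of the $t$-partition on its own, and so it can be switched without leaving $\mathcal{S}$.
All the implications below are instances of this observation.

If $|R|=3$, then $\mathcal{S}$ is basic. Suppose that $R=v_1v_2v_3v_4$. If $\mathcal{S}$ contains $1212$ or $1234$, then it contains $1213$ or $1232$, and vice versa.
Thus $\mathcal{S}$ contains one of the sets
$$\{1212,1213\},\quad\{1212,1232\},\quad\{1234,1213\},\quad\{1234,1232\},$$
all of which are basic. Hence $F$ is D-reducible when $|R|\le 4$.

Suppose now that $R=v_0\ldots v_4$, with indices modulo $5$. Let $A_i$ be the coloring by three colors in which the color of $v_i$ is used only once,
and let $B_i$ be the coloring by four colors in which $v_{i-1}$ and $v_{i+1}$ have the same color.
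Apply the observation to $A_0=31212$ and $B_2=31412$, with the cosets $\{1,3\}$ and $\{2,4\}$ and the chains $\{v_2\}$ and $\{v_3\}$. By symmetry, for all $i$ and $\sigma=\pm1$,
\begin{align*}
A_i\in\mathcal{S}&\ \Rightarrow\ A_{i+\sigma}\in\mathcal{S}\text{ or }B_{i+2\sigma}\in\mathcal{S},\\
B_i\in\mathcal{S}&\ \Rightarrow\ A_{i-2\sigma}\in\mathcal{S}\text{ or }B_{i+2\sigma}\in\mathcal{S}.
\end{align*}
If $\mathcal{S}$ contains no $A_i$, then it contains every $B_i$. If it contains every $A_i$, then it contains a basic set.
Otherwise, choose $i$ with $A_i\in\mathcal{S}$ and $A_{i+1}\notin\mathcal{S}$, so that $B_{i+2}\in\mathcal{S}$.
If $A_{i-1}\in\mathcal{S}$, then $\mathcal{S}$ contains the basic set $\{A_{i-1},A_i,B_{i+2}\}$ of the colorings in which $v_{i+1}$ and $v_{i+3}$ have the same color.
If $A_{i-1}\notin\mathcal{S}$, then $B_{i-2}\in\mathcal{S}$ by the first implication, and $B_i\in\mathcal{S}$ by the second one applied to $B_{i+2}$ with $\sigma=-1$.
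So $\mathcal{S}$ contains the basic set $\{A_i,B_i,B_{i-2},B_{i+2}\}$ of the colorings in which $v_i$ differs from all other vertices.

Thus every non-empty consistent set contains a basic set or all of $B_0,\ldots,B_4$. If $\Ext(F)$ contains some $B_i$, it follows that $F$ is D-reducible.
If not, then since $\Ext(F)$ is non-empty and consistent, the first implication gives $\Ext(F)=\{A_0,\ldots,A_4\}$.

For the last claim, note that if an obstructing disk contains a chord of its boundary, then one of the two parts is a smaller obstructing disk.
Hence a minimal obstructing disk is a reducible patch.
\end{proof}

We can now remove any number of reducible patches at once.

\begin{lemma}\label{lemma-reduce}
Let $G$ be a graph drawn in a surface $\Sigma$ of Euler genus $g$, with $m$ pairwise disjoint reducible patches having at most $r$ vertices each.
Then there is a graph $G'$ drawn in $\Sigma$ such that $|V(G')|\le |V(G)|-m$ and $d(G)\le d(G')+r\kappa_r g$.
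\end{lemma}
\begin{proof}
Delete the contents of all the patches, and into each wheel-like one, insert a \emph{hub} adjacent to the five vertices of its boundary.
The resulting graph $G'$ has at most $|V(G)|-m$ vertices. Let $X'$ be a set of $d(G')$ vertices such that $G'-X'$ has a coloring $\varphi$.
Let $X$ be obtained from $X'$ by replacing each hub in $X'$ by one of its neighbors.

Consider a wheel-like patch with configuration $F$. If its hub is not in $X'$, then $\varphi$ uses at most three colors on its boundary.
We can complete this partial coloring to a coloring of the ring by three colors, and this extends to $F$.
In this way, we extend $\varphi$ to the inner vertices of all such patches, and we no longer regard them as patches.

If the hub is in $X'$, then let $x\in X$ be the vertex that replaced it, and delete the inner edges of $F$ incident with $x$. This does not change $G-X$.
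Take a coloring of the ring by three colors in which the color of $x$ is used twice, extend it to $F$, and recolor $x$ by the fourth color.
This shows that a coloring of the ring by four colors extends to the new configuration, which is therefore D-reducible by Lemma~\ref{lemma-birkhoff}.

Now all the remaining patches are D-reducible, and $\varphi$ colors everything outside of them except for vertices of $X$.
By Corollary~\ref{cor-fill}, we have $d(G)\le |X|+r\kappa_r g\le d(G')+r\kappa_r g$.
\end{proof}

It is convenient to assume that disks bounded by short cycles are small. This is achieved by a standard replacement argument, see e.g.~\cite{meta}.

\begin{lemma}\label{lemma-replace}
There is an integer $r_1$ as follows. If $G$ is drawn in a surface $\Sigma$ and a short cycle of $G$ bounds a closed disk with more than $r_1$ vertices, then
some graph $G'$ drawn in $\Sigma$ satisfies $|V(G')|<|V(G)|$ and $d(G)\le d(G')$.
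\end{lemma}
\begin{proof}
Let $F$ be a configuration with a labeled short ring $R$. For a coloring $\psi$ of a subset $U$ of $V(R)$, let $w_F(\psi)$ be the least number of inner vertices that must be deleted,
in addition to $V(R)\setminus U$, for $\psi$ to extend to the rest of $F$. If four inner vertices do not suffice, let $w_F(\psi)=5$.
Only finitely many functions $w_F$ arise. Choose a configuration realizing each of them, and let $r_1$ be the largest number of vertices of a chosen configuration.

Let $F$ be the part of $G$ in the given disk, and let $G'$ be obtained by replacing $F$ with the chosen configuration $F'$ such that $w_{F'}=w_F$, suppressing parallel edges.
Consider a set $X$ of $d(G')$ vertices and a coloring of $G'-X$, and let $\psi$ be its restriction to $V(R)\setminus X$. The set $X$ contains at least $w_F(\psi)$ inner vertices of $F'$.
If $w_F(\psi)\le 4$, replace them by $w_F(\psi)$ inner vertices of $F$ whose deletion allows $\psi$ to extend.
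Otherwise, replace them by $V(R)$ and color $F-V(R)$ using the Four Color Theorem. In both cases, we obtain $d(G)\le |X|$.
\end{proof}

\section{Finding reducible patches}\label{sec-many}

A triangulation $T$ of a surface $\Sigma$ other than the sphere is \emph{tame} if every short cycle of $T$ bounds a closed disk with at most $r_1$ vertices.
Such a disk consists of at most $2r_1$ faces, which form a connected set in the cubic dual of $T$. Hence there is an absolute constant $\lambda$ such that
\begin{equation}\label{eq-few}
\text{each edge of $T$ lies in at most $\lambda$ closed disks bounded by short cycles.}
\end{equation}
In particular, any two vertices of $T$ have at most $\lambda+1$ common neighbors. From now on, let $r=\max(r_0,r_1)$.

A \emph{piece} is a set $Y$ of faces of $T$ that is connected in the dual. Its \emph{boundary edges} are the edges incident with exactly one face of $Y$, and $\ell(Y)$ is their number.
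Take disjoint copies of the closed faces of $Y$ and glue them along the edges that they share in $T$. This gives a triangulated surface with boundary, which we denote by $P_Y$.
The natural map from $P_Y$ to $\Sigma$ is injective, except that it may identify boundary vertices. In particular, distinct edges have distinct images, and so the graph of $P_Y$ is simple.
The piece is \emph{planar} if $P_Y$ is a sphere with holes.

\begin{lemma}\label{lemma-piece}
There is a constant $a$ as follows. If $Y$ is a planar piece of a tame triangulation $T$ and $|Y|>a\ell(Y)$, then
$T$ has a reducible patch with at most $r$ vertices, all of whose faces belong to $Y$.
\end{lemma}
\begin{proof}
Let $P=P_Y$ and $\ell=\ell(Y)$; since $\Sigma$ is not the sphere, $\ell\ge 3$. By Lemma~\ref{lemma-birkhoff}, we can assume that no obstructing disk of $T$ consists only of faces of $Y$.

We cap each boundary cycle $u_1\ldots u_k$ of $P$ as follows. Add two cycles $u'_1\ldots u'_k$ and $u''_1\ldots u''_k$, join $u'_i$ to $u_i$ and $u_{i+1}$, join $u''_i$ to $u'_i$ and $u'_{i+1}$,
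and add a \emph{center} adjacent to $u''_1,\ldots,u''_k$. The result is a triangulation $P^+$ of the sphere with more than $|Y|/2$ vertices and with $5\ell$ new faces.
The new vertices other than the centers have degree at most six, and the centers are at distance three from $P$.

We claim that $P^+$ has $O(\ell)$ obstructing cycles, where the implicit constant does not depend on $a$. We distinguish three kinds of obstructing cycles $Q$.

Suppose first that $Q\subseteq P$. The image of $Q$ in $T$ is a closed walk of length at most five with distinct edges. Hence it is a cycle, and it bounds a disk $D$, which determines $Q$.
If all faces of $D$ belonged to $Y$, then $D$ would lift to a disk in $P$ bounded by $Q$, and so $D$ would be obstructing, contrary to our assumption.
Thus $D$ has a face outside of $Y$. As each edge of its boundary is incident with a face of $Y$, the closed disk $D$ contains a boundary edge of $Y$.
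By (\ref{eq-few}), there are at most $\lambda\ell$ such cycles $Q$.

If $Q$ has no vertex in $P$, then it lies in one cap and all but at most one of its vertices have degree at most six. There are $O(\ell)$ such cycles.

Finally, suppose that $Q$ contains both a vertex of $P$ and a new vertex. Then $Q$ contains no center.
Let $S$ consist of a maximal subpath of $Q$ on new vertices together with the two adjacent edges of $Q$, and let $x$ and $y$ be the ends of $S$.
There are $O(\ell)$ choices for $S$, and it suffices to show that each of them has $O(1)$ completions. This is clear if the rest of $Q$ has length at most one.
If it has length two, note that $x$ and $y$ have at most $\lambda+1$ common neighbors in $P$ and at most two new ones.
If it is a path $xzz'y$, then $S$ has length two, and so $xy$ is an edge of $P$. By (\ref{eq-few}), there are at most $\lambda$ choices with $z,z'\in V(P)$.
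There are $O(1)$ other choices, since each of $x$ and $y$ has just two new neighbors and these have degree six. This proves the claim.

If $a$ is large enough, then $|Y|/2\ge n_0$, and $\varepsilon|Y|/2$ exceeds both $5\ell$ and the number of obstructing cycles of $P^+$.
By Theorem~\ref{thm-linear}, $P^+$ has more than $5\ell$ pairwise disjoint reducible patches with at most $r_0$ vertices.
One of them contains no new face. It therefore lies in the interior of $P$, and its image in $\Sigma$ is the required patch.
\end{proof}

\begin{corollary}\label{cor-many}
There is an integer $b\ge 2$ such that every tame triangulation of a surface of Euler genus $g$ with $n\ge bg$ vertices has at least $n/b$ pairwise disjoint reducible patches with at most $r$ vertices each.
\end{corollary}
\begin{proof}
Let $s$ be given by Lemma~\ref{lemma-divide} for $\delta=1/(4a)$, and let $b=4s$. The triangulation has $N=2n+2g-4\ge n$ faces.
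Applying Lemma~\ref{lemma-divide} to the dual, we partition the faces into pieces $Y$ of size at most $s$ with $\sum_Y\ell(Y)\le 2\delta N$.
The pieces with $|Y|\le a\ell(Y)$ contain at most $N/2$ faces in total. Hence at least $N/(2s)$ pieces satisfy $|Y|>a\ell(Y)$.

The interiors of the surfaces $P_Y$ are disjointly embedded in $\Sigma$, and for a non-planar piece, the interior contains a handle or a crosscap. Thus at most $g$ pieces are non-planar.
Consequently, Lemma~\ref{lemma-piece} applies to at least $N/(2s)-g\ge n/b$ pieces, and patches found in different pieces are disjoint.
\end{proof}

\section{The logarithmic bound}\label{sec-log}

It remains to show that a minimal counterexample is a tame triangulation, and to apply the reduction.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $h(g,n)=g\ln(2+n/g)$ for $g>0$, and let $h(0,n)=0$. The function $h$ is non-decreasing in $n$, its derivative with respect to $g$ is at least $\ln 2$, and by the concavity of the logarithm,
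$h(g_1,n_1)+h(g_2,n_2)\le h(g_1+g_2,n_1+n_2)$. Choose $c$ so that $c\ln 2\ge b+10$ and $c\ge 2br\kappa_r$. We prove the slightly stronger bound
\begin{equation}\label{eq-bound}
d(G)\le ch(g,n)-5
\end{equation}
for all $n$-vertex graphs $G$ drawn in a surface $\Sigma$ of Euler genus $g\ge 1$.
Consider a counterexample with $g$ minimum, subject to that with $n$ minimum, and subject to that with as many edges as possible. Since $d(G)\le n$, we have $n>bg$.

We claim that every simple closed curve that meets $G$ only in vertices, and in at most five of them, bounds a disk.
Otherwise, delete these vertices, cut $\Sigma$ along the curve, and cap the holes by disks.
If the curve is non-separating, we obtain a surface of smaller Euler genus, and by the minimality of $g$ or by the Four Color Theorem,
$$d(G)\le 5+ch(g-1,n)\le ch(g,n)-5.$$
If it is separating, we obtain two surfaces of Euler genera $g_1,g_2\ge 1$ with $g_1+g_2=g$, containing $n_1$ and $n_2$ vertices, and
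$$d(G)\le 5+(ch(g_1,n_1)-5)+(ch(g_2,n_2)-5)\le ch(g,n)-5.$$
Both cases contradict the choice of $G$, and the claim follows. In particular, every short cycle of $G$ bounds a disk.

Next, we show that $G$ is a triangulation. Adding an edge does not decrease $d(G)$, and so any two vertices incident with a common face are adjacent.
Hence $G$ is connected, and by the claim, all its faces are open disks.
Suppose that a vertex $x$ appears at two corners of a face. The closed curve through $x$ that joins these corners inside the face bounds a disk.
It therefore separates the two neighbors of $x$ at either corner, although they are adjacent. Thus every face is bounded by a cycle.
Suppose that such a cycle has four distinct consecutive vertices $v_1,\ldots,v_4$. Join $v_1$ to $v_3$ by an arc inside the face and by an arc running alongside the edge $v_1v_3$, and do the same for $v_2$ and $v_4$.
The two resulting closed curves cross exactly once, and so they do not bound disks. This again contradicts the claim.

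Therefore, $G$ is a triangulation, and it is tame by Lemma~\ref{lemma-replace} and the minimality of $n$.
By Corollary~\ref{cor-many} and Lemma~\ref{lemma-reduce}, there is a graph $G'$ drawn in $\Sigma$ with $n'\le(1-1/b)n$ vertices such that $d(G)\le d(G')+r\kappa_r g$.
Since $n/g\ge 2$, we have
$$2+n'/g\le \Bigl(1-\frac{1}{2b}\Bigr)(2+n/g),$$
and thus $h(g,n')\le h(g,n)-g/(2b)$. As $G'$ satisfies (\ref{eq-bound}), we conclude that
$$d(G)\le ch(g,n)-\frac{cg}{2b}-5+r\kappa_r g\le ch(g,n)-5,$$
which is a contradiction.
\end{proof}

Let us remark on where the logarithm comes from. In the proof of Theorem~\ref{thm-core}, no edges are ever added, and so all rejected vertices give crosses in a single coloring of a single graph.
In the proof of Theorem~\ref{thm-main}, the graph is triangulated anew after each of the $O(\log(2+n/g))$ rounds, and a patch may fail because of edges that do not belong to the original graph.
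We do not know how to charge the failures from different rounds to the genus at the same time.

\begin{thebibliography}{99}
\bibitem{Alb} M.~O. Albertson, Open problem 2, in: The Theory and Applications of Graphs (G.~Chartrand et al., eds.), Wiley, 1981, p.~609.
\bibitem{AlbHut} M.~O. Albertson and J.~P. Hutchinson, On the independence ratio of a graph, J. Graph Theory 2 (1978), 1--8.
\bibitem{AH} K.~Appel and W.~Haken, Every Planar Map is Four Colorable, Contemp. Math. 98, Amer. Math. Soc., 1989.
\bibitem{Bir} G.~D. Birkhoff, The reducibility of maps, Amer. J. Math. 35 (1913), 115--128.
\bibitem{meta} H.~L. Bodlaender, F.~V. Fomin, D.~Lokshtanov, E.~Penninkx, S.~Saurabh and D.~M. Thilikos, (Meta) kernelization, J. ACM 63 (2016), Article 44.
\bibitem{CE} I.~Choi and L.~Esperet, Improper coloring of graphs on surfaces, J. Graph Theory 91 (2019), 16--34.
\bibitem{DV} H.~N. Djidjev and S.~M. Venkatesan, Planarization of graphs embedded on surfaces, in: Proc. WG 1995, Lecture Notes in Comput. Sci. 1017, 62--72.
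\bibitem{DKT} Z.~Dvo\v{r}\'ak, D.~Kr\'al' and R.~Thomas, Three-coloring triangle-free graphs on surfaces VII. A linear-time algorithm, J. Combin. Theory Ser. B 152 (2022), 483--504.
\bibitem{Fisk} S.~Fisk, The nonexistence of colorings, J. Combin. Theory Ser. B 24 (1978), 247--248.
\bibitem{IKMMTT} Y.~Inoue, K.~Kawarabayashi, A.~Miyashita, B.~Mohar, C.~Thomassen and M.~Thorup, The Four Color Theorem with linearly many reducible configurations and near-linear time coloring, arXiv preprint, 2026.
\bibitem{JT} T.~R. Jensen and B.~Toft, Graph Coloring Problems, Wiley, 1995.
\bibitem{KT} K.~Kawarabayashi and C.~Thomassen, From the plane to higher surfaces, J. Combin. Theory Ser. B 102 (2012), 852--868.
\bibitem{LT} R.~J. Lipton and R.~E. Tarjan, Applications of a planar separator theorem, SIAM J. Comput. 9 (1980), 615--627.
\bibitem{Pos} L.~Postle, Linear-time and efficient distributed algorithms for list coloring graphs on surfaces, in: Proc. FOCS 2019, 929--941.
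\bibitem{RSST} N.~Robertson, D.~Sanders, P.~Seymour and R.~Thomas, The four-colour theorem, J. Combin. Theory Ser. B 70 (1997), 2--44.
\bibitem{Tho} C.~Thomassen, Five-coloring maps on surfaces, J. Combin. Theory Ser. B 59 (1993), 89--105.
\end{thebibliography}

\end{document}
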